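\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathds 1}
\newcommand{\Ren}{\operatorname{Ren}}
\newcommand{\Trel}{T_{\rm rel}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}

\begin{document}
\title{Aging in the East model up to the relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
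We study the East model with a small equilibrium density $q$ of vacancies,
started from a renewal measure. Faggionato, Martinelli, Roberto and Toninelli
proved plateau behavior, aging and universal scaling limits for times
$t\le q^{-N}$, letting first $q\downarrow0$ and then $N\to\infty$. We treat all
times $t=o(\Trel)$, where the relaxation time $\Trel$ satisfies
$\log\Trel\asymp\log^2q$. For an arbitrary initial interval law we obtain
asymptotic formulas for the persistence function, the vacancy density and the
two-time autocorrelation. If moreover $t$ exceeds every power of $1/q$, then
under the usual assumption on the initial law the rescaled vacancies converge to
the universal renewal process, with no restriction to stalling periods. For a
Bernoulli initial law the vacancy density is asymptotic to $e^{-\gamma}/\ell(t)$,
where $\ell(t)$ is the largest length whose relaxation time is at most $t$, and
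the time window cannot be enlarged. The proof combines an exact renewal structure
of the East process with a recursion for the finite volume spectral gap which is
sharp up to constants. The recursion also yields continuous time scale separation
on all mesoscopic scales, a question left open by Chleboun, Faggionato and
Martinelli.

\medskip\noindent
\textit{Mathematics Subject Classification: 60K35, 82C20.}

\noindent
\textit{Keywords: kinetically constrained models, aging, coalescence, spectral
gap, time scale separation.}
\end{abstract}
\maketitle

\section{Introduction}
Kinetically constrained models are Glauber dynamics, reversible with respect to a
product measure, in which a spin can be updated only if there are enough
vacancies nearby. They serve as simple models of glass forming liquids (see
\cite{HT}). In the East model \cite{JE} the spins sit on a line. If the site $x+1$
is vacant, then $x$ is refreshed at rate one and becomes vacant with probability
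$q$. The relaxation time $\Trel$ is finite \cite{AD}, and
$\log\Trel\sim\log^2(1/q)/(2\log2)$ as $q\downarrow0$ \cite{CMRT}. A basic problem
is to describe what happens before time $\Trel$ after a \emph{quench}, that is,
when the system starts with many more vacancies than it has in equilibrium.

Call \emph{domain} the interval between two consecutive vacancies. Sollich and
Evans \cite{SE1,SE2} proposed the following picture.
\begin{enumerate}[(i)]
\item To remove the left end of a domain of length $d\in(2^{n-1},2^n]$ one needs
$n$ auxiliary vacancies (see \cite{CDG}), and therefore a time of order $q^{-n}$.
\item Domains coalesce in well separated \emph{active} periods, with
\emph{stalling} periods in between. Hence the vacancy density is a staircase and
two-time quantities age.
\item When the typical domain length lies between $1$ and $1/q$ and is far from
both, its law has a universal scaling form, the same as in the paste-all model of
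\cite{DGY}.
\end{enumerate}
Faggionato, Martinelli, Roberto and Toninelli \cite{FMRT1} proved (i) and (ii) for
fixed $n$ as $q\downarrow0$, by comparison with a hierarchical coalescence process
analyzed in \cite{FMRT2}. They obtained (iii) in the stalling periods, in the
iterated limit $\lim_{n\to\infty}\lim_{q\downarrow0}$. An assumption on the
support of the initial law was removed in \cite{FMRT3}. To our knowledge these are
still the strongest rigorous results on the quench; see \cite[Section 7.4.4]{HT},
and \cite{MGZ} for a recent perturbative treatment of the plateaux. They concern
times $t\le q^{-N}$, for which $\log t/\log\Trel\to0$.

On longer scales the time $q^{-n}$ in (i) is wrong, because entropy competes with
energy. Chleboun, Faggionato and Martinelli \cite{CFM} determined the relaxation
time $T(L)$ of $L\le1/q$ sites up to a power of $1/q$. For $L=q^{-a}$, $0<a<1$,
they proved that $T(\kappa L)\gg T(L)$ if $\kappa\ge2$ is large enough, and they
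deduced that at time $T(L)$ much shorter domains are absent while much longer ones
survive. They asked whether the separation holds for every $\kappa>1$. This
\emph{continuous time scale separation} is what one needs in order to identify the
domain length up to a factor $1+o(1)$.

In this paper we describe the quench at all times $t=o(\Trel)$. Theorem
\ref{th:stair} gives the persistence function, the density and the
autocorrelation, with vanishing relative error and with no assumption on the
initial interval law. Theorem \ref{th:scaling} proves aging and the scaling limits
in (iii) along every joint limit $q\downarrow0$, $t\to\infty$ in which the domain
length diverges and $t=o(\Trel)$. Theorem \ref{th:sep} answers the question of
\cite{CFM} affirmatively.

We do not compare the East process with an auxiliary dynamics. We show instead that
the vacancies which have never been updated form a renewal process, at every time
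and for every $q$. Its law is encoded by one sequence of weights (Proposition
\ref{pr:exact}), which we compute asymptotically (Theorem \ref{th:approx}). The
main analytic input is the recursion
$1/T(L)\asymp q\sum_{L/2\le y<L}1/T(y)$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The East process: notation and main results}
Let $\bbN=\{1,2,\dots\}$, $\bbZ_+=\bbN\cup\{0\}$, $q\in(0,1/2]$ and $p=1-q$. We
often use $p^L\ge\max(1-qL,4^{-qL})$. The East process $\s_t$ on
$\{0,1\}^{\bbZ_+}$ has generator
\[
\cL f=\sum_xc_x\,[\pi_x(f)-f],\qquad c_x(\s)=1-\s(x+1),
\]
where $\pi=\prod_x\pi_x$ is the Bernoulli$(p)$ product measure. Its vacancies, or
\emph{zeros}, are $x_0(t)<x_1(t)<\cdots$. Intervals of sites consist of integers.
The process on $(a,b)$ or $[a,b)$ with a \emph{frozen zero} at $b$ is obtained by
setting $c_{b-1}=1$; it is the restriction of the infinite process whose rightmost
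initial zero is $b$. The filled configuration is denoted by $\one$.

We write $\Ren(\nu,\mu)$ for the law of a renewal set whose first point has law
$\nu$ and whose increments have law $\mu$ on $\bbN$, and $\Ren(\mu\,|\,0)$ when
$\nu=\delta_0$. Except in Section \ref{sec:ext}, the zeros of a random initial
configuration have law $Q=\Ren(\mu\,|\,0)$. For a sequence $f$ we set
$\hat f(\xi)=\sum_df(d)e^{-\xi d}$. The letters $c,C$ denote positive universal
constants which may change from line to line. Unless otherwise stated, limits refer
to $q\downarrow0$, and times and lengths may depend on $q$.

\subsection{Graphical construction}
Attach to each site a Poisson clock of rate one and independent Bernoulli$(p)$
coins. A ring at $x$ is \emph{legal} if $c_x=1$, and then $\s(x)$ is replaced by a
fresh coin. Let $\tau_x$ be the first legal ring at $x$. The evolution on
$[x,\infty)$ does not depend on the sites to the left of $x$. If $x$ is an initial
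zero, those sites see a frozen zero at $x$ until time $\tau_x$.

We say that an initial zero $x$ is \emph{killed} at time $\tau_x$, and we call
\[
\Pi_t=\{x:\ \s_0(x)=0,\ \tau_x>t\}
\]
the set of \emph{persistent} zeros. The other zeros of $\s_t$ are \emph{new}. The
legal rings at $x$ are independent of the coins at $x$. Hence, as in
\cite[Section 4]{FMRT1}, if a finite time $\theta$ is determined by the initial
configuration and by the clocks and coins to the right of $x$, then
\begin{equation}\label{new}
\bbP(x\text{ is a new zero of }\s_\theta)=q\,\bbP(\tau_x\le\theta)\le q .
\end{equation}

\subsection{Relaxation times and the coarsening length}
Let $\la(L)$ be the spectral gap of the process on $[0,L)$ with a frozen zero at
$L$, and let $T(L)=1/\la(L)$. For real $x>0$ put $\la(x)=\la(\lceil x\rceil)$ and
$T(x)=T(\lceil x\rceil)$. The function $T$ is non-decreasing, $T(1)=1$, and
$\Trel=\lim_LT(L)$ is the relaxation time of the infinite system \cite{AD,CMRT}.
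For $t<\Trel$ define the \emph{coarsening length}
\[
\ell(t)=\max\{L\in\bbN:\ T(L)\le t\vee1\}.
\]
For fixed $L$ one has $T(L)\asymp q^{-\lceil\log_2L\rceil}$ (see \cite{FMRT1,CFM},
or Theorem \ref{th:sep}(i)). Therefore $\ell(t)\to\infty$ if and only if
$\log t/\log(1/q)\to\infty$. At the other end, $q\ell(t)\to0$ if and only if
$t=o(\Trel)$ (Lemma \ref{le:top}).

\subsection{Main results: staircase, aging and scaling limits}
Given the interval law $\mu$, let
\[
m(d)=\sum_{k\ge1}\frac{\mu^{*k}(d)}k,\qquad
m^*_t(d)=m(d)\bigl(1-e^{-t\la(d)}\bigr)1_{\{d\le1/q\}},\qquad
P^*(t)=e^{-\sum_{d\ge1}m^*_t(d)} .
\]
Note that $\hat m=-\log(1-\hat\mu)$. We also put $\rho_x=Q(\s(x)=0)$.

\begin{Theorem}[Persistence, density and autocorrelation below the relaxation time]
\label{th:stair}
Let $\mu$ be any probability measure on $\bbN$, possibly depending on $q$, and let
$t=o(\Trel)$. Then:
\begin{enumerate}[(i)]
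\item $\bbP_Q(\s_t(0)=0)\sim\bbP_Q(\s_u(0)=0\ \forall u\le t)\sim P^*(t)$, and
$q=o(P^*(t))$;
\item uniformly in $s\le t$ and $x\in\bbZ_+$,
\[
{\rm Cov}_Q\bigl(\s_s(x),\s_t(x)\bigr)
=\rho_xP^*(t)\bigl(1-\rho_xP^*(s)\bigr)+o(P^*(t)).
\]
\end{enumerate}
\end{Theorem}

\begin{remark}
In the $n$-th stalling period of \cite{FMRT1}, namely
$q^{-n}\ll t\ll q^{-n-1}$ with $n$ fixed, one has
$P^*(t)\sim\exp(-\sum_{d\le2^n}m(d))$. These are the heights of the plateaux. The
theorem also gives the shape of the steps between them.
\end{remark}

For the scaling limits we fix $\mu$ and assume, as in \cite{FMRT1,FMRT2}, that
\begin{equation}\label{c0}
c_0=\lim_{\xi\downarrow0}\frac{-\xi\hat\mu'(\xi)}{1-\hat\mu(\xi)}\in[0,1]
\quad\text{exists.}
\end{equation}
This holds with $c_0=1$ if $\mu$ has a finite mean $\bar\mu$, and with
$c_0=\alpha$ if $\mu((x,\infty))$ is regularly varying of index $-\alpha$,
$\alpha\in[0,1]$ \cite[Theorem 3.6]{FMRT1}. Let $\gamma$ be Euler's constant.

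\begin{Theorem}[Aging and scaling limits in the whole aging window]
\label{th:scaling}
Assume \eqref{c0}. Let $t=o(\Trel)$ be such that $\ell=\ell(t)\to\infty$.
\begin{enumerate}[(i)]
\item $\bbP_Q(\s_t(0)=0)\sim e^{-c_0\gamma}\bigl(1-\hat\mu(1/\ell)\bigr)$. If
$\bar\mu<\infty$, this is asymptotic to $e^{-\gamma}\bar\mu/\ell$.
\item If $s\le t$ and $\ell(s)/\ell(t)\to r\in(0,1]$, then for every fixed $x$ with
$\rho_x>0$,
\[
\bbP_Q(\s_t(x)=0\mid\s_s(x)=0)\to r^{c_0}.
\]
\item If $c_0>0$, then for every $k$ the vector
\[
\ell^{-1}\bigl(x_0(t),\,x_1(t)-x_0(t),\dots,x_k(t)-x_{k-1}(t)\bigr)
\]
converges in law to a vector $(Y,X_1,\dots,X_k)$ of independent variables with
\[
\bbE e^{-\xi Y}=\exp\Bigl\{-c_0\int_0^1\frac{1-e^{-\xi x}}x\,dx\Bigr\},\qquad
\bbE e^{-\xi X_i}=1-\exp\Bigl\{-c_0\int_1^\infty\frac{e^{-\xi x}}x\,dx\Bigr\}.
\]
\end{enumerate}
\end{Theorem}

\begin{remark}
The limit laws are those found in \cite{SE2,FMRT2,FMRT1}; what is new is the range
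of times. For example, let $t=\Trel^{\kappa}$ with $0<\kappa<1$. By
\cite[Theorem 2]{CFM}, $\log_2T(q^{-a})\sim(a-a^2/2)\log_2^2(1/q)$ for $0<a\le1$.
So for $\bar\mu<\infty$ the density at time $t$ is $q^{1-\sqrt{1-\kappa}+o(1)}$.
The condition $t=o(\Trel)$ is optimal, see Section \ref{sec:opt}.
\end{remark}

Both theorems rest on the next one. Let $K(L)=\sum_{L/2\le y<L}\la(y)$.

\begin{Theorem}[Recursion for the gap and continuous time scale separation]
\label{th:sep}\
\begin{enumerate}[(i)]
\item There are universal constants $0<c_1\le C_1$ such that
\[
c_1\,qK(L)\le\la(L)\le C_1\,qK(L)\qquad\text{for all }2\le L\le1/q .
\]
\item For every $\e>0$ there are $\beta,C_\e>0$ such that, for all $q\le1/2$ and
$L\ge1$,
\[
\la((1+\e)L)\le C_\e\,(1/L+qL)^{\beta}\,\la(L).
\]
\end{enumerate}
\end{Theorem}

\begin{remark}
By (ii), $T(d'/q^a)/T(d/q^a)$ is at least a power of $1/q$ whenever $d'>d>0$ and
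$0<a<1$. This is continuous time scale separation in the sense of \cite{CFM}.
Neither $1/L$ nor $qL$ can be dropped from the bound, by
\cite[Theorems 3 and 4]{CFM}.
\end{remark}

\section{An exact coalescence structure in the East process}
\subsection{The persistent zeros}
For $d\ge1$ let $\mathbf P_d$ be the measure of total mass $\rho_d$ obtained by
restricting $Q$ to $\{\s(d)=0\}$ and running the process on $[0,d)$ with a frozen
zero at $d$. Define $P(t)=\bbP_Q(\tau_0>t)$, $b_t(0)=1$ and
\begin{gather*}
b_t(d)=\mathbf P_d\bigl(\Pi_t\cap[0,d)=\emptyset\bigr),\qquad
\mu_t(d)=\mathbf P_d\bigl(\Pi_t\cap[0,d)=\{0\}\bigr),\\
m_t(d)=\mathbf P_d\bigl(\tau_0\le t,\text{ and $0$ is the last initial zero of
$[0,d)$ to be killed}\bigr).
\end{gather*}

\begin{Proposition}\label{pr:exact}
For all $q$, $t$ and $\mu$ the following holds.
\begin{enumerate}[(i)]
\item $\Pi_t$ has law $\Ren(\nu_t,\mu_t)$, where $\nu_t=P(t)b_t$.
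\item The jumps of $Y_s=\min\Pi_s$, marked by their sizes, form a Poisson point
process. The mean number of jumps of size $d$ in $[0,t]$ is $m_t(d)$. Hence
\begin{equation}\label{nut}
P(t)=e^{-\sum_dm_t(d)},\qquad
\hat\nu_t(\xi)=\exp\Bigl\{-\sum_dm_t(d)(1-e^{-\xi d})\Bigr\}.
\end{equation}
\item One has
\begin{equation}\label{mut}
1-\hat\mu_t=(1-\hat\mu)\,e^{\hat m_t},\qquad\text{that is,}\qquad
m-m_t=\sum_{k\ge1}\frac{\mu_t^{*k}}k .
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
The measure $Q$ factorizes at its zeros, and a persistent zero acts on its left as
a frozen zero. So for $0\le y_0<\dots<y_k$,
\[
\bbP_Q\bigl(\Pi_t\cap[0,y_k]=\{y_0,\dots,y_k\}\bigr)
=b_t(y_0)\prod_{i=1}^k\mu_t(y_i-y_{i-1})\;P(t).
\]
Almost surely infinitely many initial zeros have no ring in $[0,t]$, so $\Pi_t$ is
infinite. Summing the formula for $k=0$ and $k=1$ shows that $\nu_t$ and $\mu_t$ are
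probability measures. This proves (i).

Let now $y_0=0$ and $y_i=d_1+\dots+d_i$. The jumps of $Y$ in $[0,t]$ are
$d_1,\dots,d_k$, at times $s_1<\dots<s_k$, if and only if $y_k\in\Pi_t$ and, for
each $i$, the last initial zero of $[y_{i-1},y_i)$ to be killed is $y_{i-1}$, at
time $s_i$. Each block $[y_{i-1},y_i)$ is examined only while $y_i$ is persistent,
so its evolution may be replaced by the one with a frozen zero at $y_i$. The blocks
then become independent, and the probability of this history is
$P(t)\prod_im_{ds_i}(d_i)$. Killing times are clock rings, so $s\mapsto m_s(d)$ has
no atoms. Summing over all histories gives $1=P(t)\exp(\sum_dm_t(d))$, and the
probabilities we found are those of a Poisson point process. This proves (ii).

By (i) and (ii), $\hat b_t=e^{\hat m_t}$. Splitting $\mathbf P_d$ according to
$\Pi_t\cap[0,d)$ gives $\rho=b_t*\sum_{k\ge0}\mu_t^{*k}$. Since
$\hat\rho=1/(1-\hat\mu)$, (iii) follows.
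\end{proof}

Identities of the form \eqref{mut} are known for coalescence models \cite{SE2}, and
taking the logarithm is the linearization used in \cite{GM,FMRT2}. Here they hold
for the East process itself.

We record two elementary facts. First, a renewal bridge is invariant under
reflection. Therefore $\mu_t$ can be \emph{read from right to left}: place initial
zeros to the left of a frozen zero by independent steps of law $\mu$; then $\mu_t$
is the law of the distance from the frozen zero to the nearest point of $\Pi_t$.
Second, let $Z_k=d_1+\dots+d_k$ with $d_i$ i.i.d.\ of law $\mu$. By exchangeability
$d\,m(d)=\sum_k\bbE[d_k;Z_k=d]$. This gives the first bound below, and the other
two follow from it (the last by summation by parts):
\begin{equation}\label{mb}
\sum_{d\le D}d\,m(d)\le D,\qquad\sum_{D\le d\le D'}m(d)\le\frac{D'}D,\qquad
\sum_{d\le D}m(d)\le1+\log D\qquad(D\ge1).
\end{equation}

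\subsection{Approximation of the weights as $q\downarrow0$}
\begin{Theorem}\label{th:approx}
If $t=o(\Trel)$, then $\sum_{d\ge1}|m_t(d)-m^*_t(d)|\to0$, uniformly in $\mu$.
\end{Theorem}

In particular, replacing $m_t$ by $m^*_t$ in \eqref{nut} and \eqref{mut} changes
$\nu_t$ and $\mu_t$ by $o(1)$ in total variation. By \eqref{new}, in any interval of
length $o(1/q)$ all zeros of $\s_t$ are persistent with probability $1-o(1)$. So
Theorem \ref{th:approx} plays the role of the approximation theorem
\cite[Theorem 3.8]{FMRT1}, now for all $t=o(\Trel)$. It is proved in Section
\ref{sec:approx}.

\section{Time scales of the low temperature East process}
\subsection{Hitting times and ground states}
We start with the basic coupling of \cite[Section 1.2]{CFM}. Fix a site $b$. Let
$\tilde\s$ be the process which has the same clocks and coins as $\s$ and the same
initial values on $[b,\infty)$, but is initially filled to the left of $b$. Its
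first legal rings satisfy $\tilde\tau_{b-1}<\tilde\tau_{b-2}<\cdots$ as long as they
are finite, and for $x<b$,
\begin{equation}\label{couple}
\tau_x\le\tilde\tau_x,\qquad
\s_s=\tilde\s_s\text{ on $[x,\infty)$ for all }s\ge\tilde\tau_x .
\end{equation}
Indeed, by induction the two processes agree on $[x+1,\infty)$ at time
$\tilde\tau_x$, so that ring is legal for both.

Let $S_L(t)$ be the probability that $\tau_0>t$ for the process on $[0,L)$ with a
frozen zero at $L$, started from $\one$. It is non-decreasing in $L$. By
\eqref{couple}, for any initial configuration, $S_L(t)$ bounds the probability that
one of the $L$ sites to the left of a frozen zero has no legal ring by time $t$.

Let $\s^{x,i}$ be $\s$ with the value at $x$ set to $i$, and let
$\nabla_xf(\s)=f(\s^{x,0})-f(\s^{x,1})$. For a function $f$ of the spins in $(a,b)$
define, with $c_{b-1}=1$,
\[
\cD_{a,b}(f)=pq\sum_{a<x<b}\pi\bigl(c_x(\nabla_xf)^2\bigr),\qquad
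\cE_{a,b}(f)=\cD_{a,b}(f)+\pi(c_af^2).
\]
Thus $\cE_{a,b}$ is the quadratic form of $H_{a,b}=-\cL_{(a,b)}+c_a$, where
$\cL_{(a,b)}$ is the generator with a frozen zero at $b$. Moreover
$e^{-tH_{a,b}}f(\eta)=\bbE_\eta[f(\s_t);\tau_a>t]$. Let $\psi_{a,b}>0$ be the
Perron--Frobenius ground state of $H_{a,b}$, normalized by $\psi_{a,b}(\one)=1$.

Every $f$ has the orthogonal martingale decomposition
$f=\pi(f)+\sum_{a<y<b}(\s(y)-p)f_y$, where $f_y$ depends only on the spins in
$(y,b)$. One checks directly that
$-\cL_{(a,b)}[(\s(y)-p)f_y]=(\s(y)-p)H_{y,b}f_y$. Hence
\begin{equation}\label{dec}
\cD_{a,b}(f)=pq\sum_y\cE_{y,b}(f_y),\qquad{\rm Var}_\pi(f)=pq\sum_y\pi(f_y^2).
\end{equation}

\begin{Lemma}\label{le:ground}
Let $L=b-a\ge1$.
\begin{enumerate}[(i)]
\item The lowest eigenvalue of $H_{a,b}$ is $\la(L)$, and $\psi_{a,b}\le1$. In
particular $\cE_{a,b}(\psi_{a,b})\le\la(L)$.
\item $e^{-t\la(L)}\le S_L(t)\le p^{-L}e^{-t\la(L)}$.
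\item If $\s_0$ is filled on $(a,b)$ and arbitrary elsewhere, then
$\bbP(\tau_a\le t)\le qL+\sqrt{t\la(L)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Drop the indices $a,b$ and call $\la'(L)$ the lowest eigenvalue of $H$. By
\eqref{couple}, $e^{-tH}1$ is maximal at $\one$. As $t\to\infty$,
$e^{t\la'}e^{-tH}1$ tends to a positive multiple of $\psi$, so $\psi\le1$. Therefore
$S_L(t)\ge e^{-tH}\psi(\one)=e^{-t\la'}$, while
$p^LS_L(t)\le\pi(e^{-tH}1)\le e^{-t\la'}$. It follows that $\la'$ is non-increasing
in $L$, and \eqref{dec} gives $\la(L)=\min_{d\le L}\la'(d)=\la'(L)$. This proves
(i) and (ii).

For (iii), condition on the evolution in $[b,\infty)$. By \eqref{couple} it is
enough to bound $\bbP(\tau_a\le t)$ when the spins in $(a,b)$ start from $\pi$. Let
$v_s$ be the density with respect to $\pi$ of their law at time $s$ on the event
$\{\tau_a>s\}$. Then $v_0=1$ and $\dot v_s=-H_sv_s$, where $H_s$ is $H$ with
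$c_{b-1}$ replaced by $1-\s_s(b)$. The form $\cE_s$ of $H_s$ satisfies
$0\le\cE_s\le\cE$. Differentiating $\pi(v_s^2)$ gives
$\int_0^t\cE_s(v_s)\,ds\le1/2$. By the Cauchy--Schwarz inequality,
\[
\bbP(\tau_a>t)\ge\pi(\psi v_t)=\pi(\psi)-\int_0^t\cE_s(\psi,v_s)\,ds
\ge p^L-\sqrt{t\la(L)/2}.\qedhere
\]
\end{proof}

\subsection{The recursion: proof of Theorem \ref{th:sep}(i)}
The idea is the following. For the influence of the frozen zero at $L$ to reach the
origin, a zero has to be created at some intermediate site $y$, and this zero has to
act on the origin. The slower of the two steps has rate of order
$q\la(\max(y,L-y))$, and different values of $y$ act in parallel. In this subsection
$\cD=\cD_{0,L}$ and $\cE=\cE_{0,L}$.

\begin{Lemma}\label{le:low}
For all $L\ge2$, $\la(L)\ge\frac14p^{2L}qK(L)$. In particular
\begin{equation}\label{low2}
\la(L)\ge c\,p^{2L}\,qL\,\la(0.55L)\qquad(L\ge40).
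\end{equation}
\end{Lemma}

\begin{proof}
Let $f=\psi_{0,L}$ and let $A_y$ be the event that $y$ is the rightmost zero in
$(0,L)$. Put $\alpha_y=\pi(f\,|\,A_y)$, and let $\alpha'_y$ be the conditional mean
of $f$ given that $[y,L)$ is filled. Since $f>0$ and $f(\one)=1$, we have
$\alpha'_y\ge p^{y-1}$.

The events $A_y$ are disjoint. On $A_y$, keep in $\cE(f)$ only the terms with $x<y$
and the term $\pi(c_0f^2)$. Lemma \ref{le:ground}(i) on $(0,y)$ and Jensen's
inequality give
\[
\la(L)\ge\cE(f)\ge\sum_y\pi(A_y)\,\la(y)\,\alpha_y^2
\ge q\sum_yp^{L-y}\la(y)\,\alpha_y^2 .
\]
In the decomposition \eqref{dec} we have $f_y(\one)=\alpha'_y-\alpha_y$. Hence also
\[
\la(L)\ge\cD(f)\ge pq\sum_y\la(L-y)\,\pi(f_y^2)
\ge q\sum_yp^{L-y}\la(L-y)\,(\alpha'_y-\alpha_y)^2 .
\]
Add the two bounds and keep only $y\le L/2$, where $\la(y)\ge\la(L-y)$. Since
$\alpha_y^2+(\alpha'_y-\alpha_y)^2\ge(\alpha'_y)^2/2$, the first claim follows. For
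\eqref{low2}, keep in $K(L)$ the terms with $y\le0.55L$.
\end{proof}

The upper bound uses a test function. It is inspired by the bottleneck constructed
in \cite{CFM}, but it is built from the ground states of shorter intervals, so that
only one scale has to be analyzed.

\begin{Lemma}\label{le:test}
Let $2\le L\le1/q$ and $L/2<n\le L$. Suppose that $\psi_{0,n}\ge1/2$ on every
configuration with no zero in $(0,L/2]$. Then
\[
\la(L)\le C\Bigl[qK(L)+qL\la(n)+q^2L\sum_{L/2<y<n}\la(L-y)\Bigr].
\]
\end{Lemma}

\begin{proof}
Call $\mathcal M$ the expression in square brackets. For $0<y<n$ define
\[
u_y=(1-\s(y))\,\psi_{y,L},\qquad
g_y=\begin{cases}1&\text{if }y\le L/2,\\1-\psi_{0,y}&\text{if }y>L/2,\end{cases}
\]
and set
\[
U=\max_yu_y,\qquad W=\max_yu_yg_y,\qquad G=(1-2\psi_{0,n})_+,\qquad
F=\bigl(1-W-(1-U)G\bigr)_+ .
\]
All these functions take values in $[0,1]$, and $F(\one)=1$. Therefore
$\la(L)\le p^{-L}\cE(F)\le4\cE(F)$, and it suffices to prove
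$\cE(F)\le C\mathcal M$.

Let $B$ be the event that $[n,L)$ contains a zero, and $B'$ the event that $(0,L/2]$
contains a zero. Both have probability at most $qL$. We use three facts.
\begin{enumerate}[(a)]
\item $\cD(u_y)\le q\,\cE_{y,L}(\psi_{y,L})\le q\la(L-y)$.
\item If $(0,n)$ contains a zero, then $1-U\le1_B$. Indeed $u_y=1$ when $y$ is the
rightmost zero in $(0,L)$.
\item $G\le1_{B'}$, by assumption.
\end{enumerate}

\emph{The term $\pi(c_0F^2)$.} Choose $y^*$ with $U=u_{y^*}$. Then
$W\ge Ug_{y^*}$, so $F\le U(1-g_{y^*})+(1-U)(1-G)$. If $c_0=1$ there is a zero at
site $1<n$, and (b) gives
\[
F\le\max_{L/2<y<n}(1-\s(y))\,\psi_{0,y}+2\cdot1_B\,\psi_{0,n}.
\]
By independence and Lemma \ref{le:ground}(i),
$\pi(c_0F^2)\le2q\sum_{L/2<y<n}\la(y)+8qL\la(n)\le C\mathcal M$.

\emph{The term $\cD(W)$.} The squared gradient of a maximum is at most the sum of
the squared gradients, so $\cD(W)\le\sum_y\cD(u_yg_y)$. By (a), the sites $y\le L/2$
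contribute at most $qK(L)$. If $y>L/2$, then $g_y$ depends on $(0,y)$ and vanishes
at $\one$, while $u_y$ depends on $[y,L)$ and is at most $1-\s(y)$. Separating the
flips at $x<y$ from those at $x\ge y$,
\[
\cD(u_yg_y)\le q\,\cD_{0,y}(\psi_{0,y})+\pi(g_y^2)\,\cD(u_y)
\le q\la(y)+q^2L\la(L-y).
\]
Hence $\cD(W)\le C\mathcal M$.

\emph{The term $\cD((1-U)G)$.} By the discrete product rule,
\[
\bigl(\nabla_x[(1-U)G]\bigr)^2\le2\bigl(1-U(\s^{x,0})\bigr)^2(\nabla_xG)^2
+2\,G(\s^{x,1})^2\sum_y(\nabla_xu_y)^2 .
\]
The first summand vanishes unless $x<n$, and then $1-U(\s^{x,0})\le1_B$ by (b). Its
total contribution is at most $2\pi(B)\cD_{0,n}(G)\le8qL\la(n)$. In the second
summand, use $G\le1$ and (a) for $y\le L/2$, which gives $2qK(L)$. For $y>L/2$ we
have $\nabla_xu_y=0$ unless $x\ge y$. In that case $G(\s^{x,1})\le1_{B'}$ by (c),
and $B'$ is independent of $c_x(\nabla_xu_y)^2$. So such a $y$ contributes at most
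$2q^2L\la(L-y)$.

Since $\cD(F)\le2\cD(W)+2\cD((1-U)G)$, the proof is complete.
\end{proof}

For $n=\lfloor L/2\rfloor+1$ the hypothesis of Lemma \ref{le:test} is trivial and
the last sum is empty. We get $\la(L)\le CqL\la(L/2)$ for $2\le L\le1/q$, and for
$L>1/q$ this bound is obvious. Hence
\begin{equation}\label{crude}
\la(2x)\le Cqx\,\la(x)\qquad\text{for all real }x\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sep}(i)]
The lower bound is Lemma \ref{le:low}. Let $\e_0>0$ be a small universal constant.
If $L\le100$, the upper bound follows from $\la(L)\le CqL\la(L/2)$ and
$\la(L/2)\le K(L)$. If $qL\ge\e_0$, it follows from
$K(L)\ge\lfloor L/2\rfloor\la(L)$. So assume $100<L<\e_0/q$, and take
$n=\lfloor5L/8\rfloor$.

We check the hypothesis of Lemma \ref{le:test}. Run the process on $(0,n)$, with a
frozen zero at $n$, from a configuration $\eta$ with no zero in $(0,L/2]$. Let
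$t=3T(L/8)$. Then
\[
\psi_{0,n}(\eta)=e^{t\la(n)}\bbE_\eta[\psi_{0,n}(\s_t);\tau_0>t]
\ge\bbP_\eta(\s_t=\one,\ \tau_0>t).
\]
The zeros of $\eta$ are within distance $L/8$ of $n$. By Lemma \ref{le:ground}(ii),
the probability that one of them is persistent at time $t$ is at most $4e^{-3}<1/4$.
By \eqref{new}, the probability of a new zero at time $t$ is at most $qL$. By Lemma
\ref{le:ground}(iii) and \eqref{crude},
\[
\bbP_\eta(\tau_0\le t)\le qL+\sqrt{3\la(L/2)/\la(L/8)}\le qL+C\sqrt{qL}.
\]
Thus $\psi_{0,n}(\eta)\ge1/2$ if $\e_0$ is small enough.

It remains to bound the last two terms in Lemma \ref{le:test} by $CqK(L)$. Keeping
in $K(L)$ the terms with $y\le n$ gives $L\la(n)\le CK(L)$. Next, $0.55n\le L-n$, so
\eqref{low2} at length $n$ gives $qL\la(L-n)\le C\la(n)$. The last term is therefore
at most $q^2L^2\la(L-n)\le CqL\la(n)\le CqK(L)$.
\end{proof}

\subsection{Continuous separation: proof of Theorem \ref{th:sep}(ii)}
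For $\e\in(0,1]$ consider the following statement.
\begin{quote}
$\mathcal H(\e)$: there are $\beta,J_0>0$ such that
$\la((1+\e)x)\le e^{-\beta J}\la(x)$ for all $q$, all $J\ge J_0$ and all real $x$
with $e^J\le x\le e^{-J}/q$.
\end{quote}
By \eqref{crude}, $\mathcal H(1)$ holds. Let $\delta=c_1/(48C_1)$. We prove that
$\mathcal H(\e)$ implies $\mathcal H(\e')$ with $\e'=(1-\delta)\e$. Since $\delta$
does not depend on $\e$ and $\la$ is monotone, $\mathcal H(\e)$ then holds for every
$\e$. The theorem follows on taking $e^{-J}=\max(1/L,qL)$; when $J<J_0$ it is
trivial.

Assume $\mathcal H(\e)$. Let $J$ be large, $e^J\le x\le e^{-J}/q$ and
$x'=(1+\e')x$. Put $j=\lfloor\kappa J\rfloor$, with $\kappa\in(0,1/4]$ to be chosen,
and $\Lambda(z)=\la(2^{-j}z)$. For large $J$ we have $2^{j+1}\le\delta\e x$.

\emph{Step 1: iterating the recursion.} For real $z\in[x,2x]$, a \emph{chain} from
$z$ is a sequence of integers $y_0=\lceil z\rceil,y_1,\dots,y_j$ with
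$y_{i-1}/2\le y_i<y_{i-1}$. All its terms lie in $[2,1/q]$, so by part (i)
\begin{equation}\label{chains}
(c_1q)^j\sum_{\text{chains}}\la(y_j)\le\la(z)\le(C_1q)^j\sum_{\text{chains}}\la(y_j).
\end{equation}
Let $N_z(u)$ be the number of chains with $2^jy_j\le z+u$, and let
$V=1/(j!\,2^{j(j+1)/2})$. We claim that, for $u\ge2^{j+1}$,
\begin{equation}\label{count}
N_z(u)\le V(2u)^j,\qquad\text{and}\qquad N_z(u)\ge V(u/2)^j\ \text{ if }u<z .
\end{equation}
Write $y_i=\lceil y_{i-1}/2\rceil+a_i$ with $a_i\in\bbZ_+$. Then
$0\le2^jy_j-z-\sum_i2^ia_i<2^j$. Comparing unit cubes with a simplex, the number of
$a\in\bbZ_+^j$ with $\sum_i2^ia_i\le v$ lies between $Vv^j$ and $V(v+2^{j+1})^j$.
Taking $v=u$ proves the upper bound. For the lower bound take $v=u-2^j$, and note
that the constraints $y_i<y_{i-1}$ then hold automatically: $2^iy_i$ is
non-decreasing in $i$ and stays in $[z,2z)$.

\emph{Step 2: a lower bound at $x$.} Let $z_i=(1+\e)^i(1+\delta\e)x$ for $i\ge0$.
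Apply \eqref{chains} and \eqref{count} with $z=x$, and with $u=\e'x$ or
$u=\delta\e x$. Since $\e'\ge\e/2$,
\[
\la(x)\ge(c_1q)^jV\max\bigl\{(\e x/4)^j\Lambda(x'),\ (\delta\e x/2)^j\Lambda(z_0)\bigr\}.
\]

\emph{Step 3: an upper bound at $x'$.} Every chain from $x'$ has $2^jy_j\ge x'$, and
$z_1-x'=\delta\e(2+\e)x$. So the chains with $2^jy_j\le z_1$ contribute at most
$V(6\delta\e x)^j\Lambda(x')$ to the sum in \eqref{chains}.

For $i\ge1$, the number of chains with $z_i<2^jy_j\le z_{i+1}$ is at most
$V(2^{i+3}x)^j$. For such a chain, the points $2^{-j}z_0,\dots,2^{-j}z_{i-1}$ lie
between $2^{-j}x\ge e^{J/2}$ and $y_j\le e^{-J/2}/q$. Using $\mathcal H(\e)$ at
these points, with $J/2$ in place of $J$, we get
$\la(y_j)\le\Lambda(z_i)\le e^{-i\beta J/2}\Lambda(z_0)$.

\emph{Step 4: conclusion.} Divide the first contribution by the first lower bound of
Step 2, and the others by the second. With $A=32C_1/(c_1\delta\e)$ this gives
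\[
\frac{\la(x')}{\la(x)}\le\Bigl(\frac{24\,\delta\,C_1}{c_1}\Bigr)^j
+\sum_{i\ge1}\Bigl(\frac{2^{i+4}C_1}{c_1\delta\e}\Bigr)^je^{-i\beta J/2}
\le2^{-j}+\sum_{i\ge1}\bigl(A^je^{-\beta J/2}\bigr)^i .
\]
Choose $\kappa$ so that $A^\kappa\le e^{\beta/4}$. For large $J$ the right-hand side
is at most $2^{-\lfloor\kappa J\rfloor}+2e^{-\beta J/4}$, which proves
$\mathcal H(\e')$.\qed

\subsection{The equilibrium scale}
That $T(d/q)\asymp T(d'/q)$ for fixed $d,d'>0$ is \cite[Theorem 4]{CFM}. We need to
compare with $\Trel$ as well, and for this we use the bisection method of
\cite{CMRT}.

\begin{Lemma}\label{le:top}
For each $\e>0$ we have $\Trel=O(T(\e/q))$. Consequently $t=o(\Trel)$ if and only if
$q\ell(t)\to0$.
\end{Lemma}

\begin{proof}
Let $qL\ge A$, with $A$ a large constant. Put $r=\lfloor\sqrt{qL}\rfloor$,
$w=\lfloor L/(4r)\rfloor$ and $T'=T(\lfloor2L/3\rfloor)$. Let $f$ be a function of
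the spins in $(0,L)$. There are $r$ disjoint windows $I=(a,a+w]$ in $[L/3,2L/3]$.
Choose one whose sites contribute at most $\cE_{0,L}(f)/r$ to $\cE_{0,L}(f)$. Let
$B$ be the event that $I$ contains a zero, and let $\bar f$ be the mean of $f$ over
the spins in $(a,L)$. Norms are in $L^2(\pi)$.

Condition on the rightmost zero of $I$ and on the spins to its right. By Lemma
\ref{le:ground}(i), $\|1_Bf\|^2$ is at most $T'$ times the part of $\cE_{0,L}(f)$
coming from sites $x<a+w$. By the Poincar\'e inequality on $(a,L)$,
$\|f-\bar f\|^2$ is at most $T'$ times the part coming from sites $x>a$. Finally
$\|1_{B^c}\bar f\|\le p^{w/2}\|f\|$. Therefore
\[
(1-p^{w/2})^2\|f\|^2\le\|1_Bf+1_{B^c}(f-\bar f)\|^2\le(1+1/r)\,T'\,\cE_{0,L}(f),
\]
and so $T(L)\le(1+C/\sqrt{qL})\,T(\lfloor2L/3\rfloor)$. Iterating gives
$\Trel\le CT(A/q)$. A bounded number of applications of \eqref{low2} then gives
$T(A/q)=O(T(\e/q))$.

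If $\ell(t)\ge\e/q$, it follows that $t/\Trel$ is bounded below. Conversely, with
$\ell=\ell(t)$, \eqref{crude} gives $t<T(\ell+1)\le Cq\ell\,\Trel$.
\end{proof}

\section{Proof of Theorem \ref{th:approx}}\label{sec:approx}
We first show that the weights $m_t(d)$ are saturated for small $d$ and negligible
for large $d$. All estimates in this section are uniform in $\mu$.

\subsection{Short domains}
\begin{Lemma}\label{le:short}
For $D\in\bbN$ we have $\mu_t([1,D])\le S_D(t)$ and
\[
0\le\sum_{d\le D}\bigl(m(d)-m_t(d)\bigr)\le-\log(1-S_D(t)).
\]
In particular this sum tends to zero if $qD\to0$ and $t\la(D)\to\infty$.
\end{Lemma}

\begin{proof}
The first bound follows by reading $\mu_t$ from right to left. The second follows
from \eqref{mut}, because $\mu_t^{*k}([1,D])\le\mu_t([1,D])^k$. The last claim is
Lemma \ref{le:ground}(ii).
\end{proof}

\subsection{Long domains}
A long domain is formed by killing many zeros, and we must exclude that the activity
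which kills them also destroys the left end of the domain. The next lemma does this
without a union bound over the killed zeros. Fix $a<b$ and $t$. Call an initial zero
$x\in[a,b)$ a \emph{record} if $\tau_x\le t$ and $x$ is killed after all the initial
zeros of $(x,b)$. Let $\tilde\tau_x$ be as in \eqref{couple}.

\begin{Lemma}\label{le:rec}
For any initial configuration, with probability at least $1-q(b-a)$ every record $x$
satisfies $\tau_x=\tilde\tau_x$.
\end{Lemma}

\begin{proof}
For $z\in[a,b)$ let $\theta_z$ be the minimum of $t$ and the last killing time of an
initial zero of $(z,b)$, with $\theta_z=0$ if there is no such zero. This time is
determined by the sites to the right of $z$. By \eqref{new}, with probability at
least $1-q(b-a)$ there is no $z\in[a,b)$ which is a new zero at time $\theta_z$. We
work on this event.

Let $r_1>r_2>\cdots$ be the records, and put $s_i=\tau_{r_i}$, $r_0=b$, $s_0=0$.
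Suppose that $r_{i+1}$ exists, and that either $i=0$ or $s_i=\tilde\tau_{r_i}$. At
time $s_i$ the processes $\s$ and $\tilde\s$ agree on $[r_i,\infty)$, and $\tilde\s$
is filled to the left of $r_i$. No site of $(r_{i+1},r_i)$ is a persistent zero at
time $s_i$, since the rightmost such site would be a record. Hence $\theta_z=s_i$
for $z\in(r_{i+1},r_i)$, and none of these sites is a new zero at time $s_i$ either.

So $\s$ and $\tilde\s$ agree on $(r_{i+1},\infty)$ from time $s_i$ on. Neither has a
legal ring at $r_{i+1}$ before $s_i$. Therefore $s_{i+1}=\tilde\tau_{r_{i+1}}$, and
the lemma follows by induction.
\end{proof}

\begin{Lemma}\label{le:long}
Let $1\le w\le D$ be integers. If $qD\to0$, $t\la(D)\to0$ and $D/w$ stays bounded,
then $\sum_{d\ge D+w-1}m_t(d)\to0$.
\end{Lemma}

\begin{proof}
Call a jump of $Y$ \emph{big} if its size is at least $D+w-1$. Suppose that by time
$t$ there is a big jump from a point $x\in[a,a+w)$. Then $x$ is a record for
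$b=a+w-1+D$, and $x\le b-D$. By Lemma \ref{le:rec}, outside an event of probability
$2qD$ we have $\tilde\tau_{b-D}\le\tilde\tau_x=\tau_x\le t$. By Lemma
\ref{le:ground}(iii), such a jump has probability at most $3qD+\sqrt{t\la(D)}$.

The starting point of the first big jump is at most the sum of the jumps in $[0,t]$
which are not big. By Proposition \ref{pr:exact} and \eqref{mb}, this sum has mean
at most $2D$. Cover $[0,RD)$ by windows of length $w$. The probability of a big jump
by time $t$ then satisfies, for every $R>0$,
\[
1-\exp\Bigl\{-\sum_{d\ge D+w-1}m_t(d)\Bigr\}
\le\frac2R+\Bigl\lceil\frac{RD}w\Bigr\rceil\bigl(3qD+\sqrt{t\la(D)}\bigr).
\]
Let first $q\downarrow0$ and then $R\to\infty$.
\end{proof}

\subsection{Conclusion of the proof}
Let $\ell=\ell(t)$, so that $q\ell\to0$ by Lemma \ref{le:top}. Passing to
subsequences, we may assume that $\ell$ is constant or tends to infinity. By
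definition $t\la(\ell+1)<1$, and $t\la(\ell)\ge1$ if $\ell\ge2$. By \eqref{crude},
$\la(2x)\le\la(x)/2$ for $1\le x\le c/q$. By \eqref{mb}, each dyadic interval has
$m$-mass at most $2$.

\emph{Large $d$.} Let $D=2\ell+2$. By \eqref{crude}, $t\la(D)\le Cq\ell\to0$. Lemma
\ref{le:long} with $w=D$ gives $\sum_{d\ge2D}m_t(d)\to0$. Only a bounded number of
dyadic scales lie between $c/q$ and $1/q$, so also
\begin{equation}\label{tail}
\sum_{d\ge D}m^*_t(d)\le2\sum_{i\ge0:\ 2^iD\le1/q}t\la(2^iD)\le Ct\la(D)\to0 .
\end{equation}

\emph{Small $d$.} Suppose $\ell\ge2$ and let $D=\lfloor\ell/2\rfloor$. By
\eqref{crude}, $t\la(D)\ge c/(q\ell)\to\infty$. Lemma \ref{le:short} gives
$\sum_{d\le D}(m-m_t)(d)\to0$. Summing over dyadic intervals,
\[
\sum_{d\le D}(m-m^*_t)(d)\le\sum_{d\le D}\frac{m(d)}{t\la(d)}\le\frac C{t\la(D)}\to0 .
\]

\emph{Intermediate $d$.} Split $(\ell/2,4\ell+4)$ into a bounded number of intervals
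$I=[D,D']$. They are singletons if $\ell$ is constant, and satisfy $D'\le1.1D$ if
$\ell\to\infty$. Each has bounded $m$-mass. For each $I$ we choose a time $s$ such
that
\begin{equation}\label{s}
s\la(D)\to0,\qquad\sum_{d\in I}m_s(d)\to0,\qquad\sup_{u\ge s}\mu_u([1,D'/2])\to0 .
\end{equation}
If $I=\{1\}$, take $s=0$. If $I=\{D\}$ with $D\ge2$ fixed, take
$s=\sqrt{T(D/2)T(D)}$, and use \eqref{crude}, Lemma \ref{le:long} with $w=1$ and
Lemma \ref{le:short}. If $\ell\to\infty$, take $s=T(0.7D)$. By Theorem
\ref{th:sep}(ii), $s\la(0.9D)\to0$ and $s\la(D'/2)\to\infty$. Then \eqref{s} follows
from Lemma \ref{le:long} with the pair
$(\lceil0.9D\rceil,\lfloor D/20\rfloor)$ and from Lemma \ref{le:short}.

Write $f\approx g$ if $\sum_{d\in I}|f(d)-g(d)|\to0$. If $t\le s$, then
$m_t\approx0\approx m^*_t$ by \eqref{s}. Let now $t>s$. If $k$ positive integers
have sum at most $D'$, then at least $k-1$ of them are at most $D'/2$. So for
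$u\ge s$,
\[
\sum_{k\ge2}\mu_u^{*k}([1,D'])\le\sum_{k\ge2}k\,\mu_u([1,D'/2])^{k-1}\to0 .
\]
By \eqref{mut} and \eqref{s} it follows that $m-m_t\approx\mu_t$ and
$m\approx\mu_s$.

Let $\mu^\circ_s(d)$ be the part of $\mu_s(d)$ on which $\s_s$ is filled on $(0,d)$.
Reading from right to left and using \eqref{new}, we get
$\sum_{d\le D'}(\mu_s-\mu^\circ_s)(d)\le qD'\to0$. The Markov property at time $s$
gives
\[
0\le\mu_t(d)-\mu^\circ_s(d)S_d(t-s)\le(\mu_s-\mu^\circ_s)(d)+\sum_{k\ge2}\mu_s^{*k}(d).
\]
By Lemma \ref{le:ground}(ii) and \eqref{s}, $S_d(t-s)=e^{-t\la(d)}+o(1)$ uniformly
in $d\in I$. Altogether $m-m_t\approx m\,e^{-t\la}$, that is,
$m_t\approx m^*_t$.\qed

\section{Proof of Theorems \ref{th:stair} and \ref{th:scaling}}
\begin{proof}[Proof of Theorem \ref{th:stair}]
By \eqref{nut} and Theorem \ref{th:approx}, $P(t)\sim P^*(t)$, and likewise
$P(s)\sim P^*(s)$ uniformly in $s\le t$. By \eqref{tail} and the last bound in
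\eqref{mb}, $P^*(t)\ge c/\ell(t)$ for small $q$. Hence $q=o(P^*(t))$.

The renewal property gives $\bbP_Q(x\in\Pi_t)=\rho_xP(t)$. So by \eqref{new}, for
$s\le t$,
\begin{equation}\label{sand}
\begin{split}
\rho_xP(t)&\le\bbP_Q(\s_u(x)=0\ \forall u\le t)\le\bbP_Q(\s_s(x)=\s_t(x)=0)\\
&\le\bbP_Q(\s_t(x)=0)\le\rho_xP(t)+q .
\end{split}
\end{equation}
Taking $x=0$ proves (i). The same bounds give
${\rm Cov}_Q(\s_s(x),\s_t(x))=\rho_xP(t)(1-\rho_xP(s))+O(q)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scaling}]
By \eqref{c0},
$\xi\sum_dd\,m(d)e^{-\xi d}=-\xi\hat\mu'(\xi)/(1-\hat\mu(\xi))\to c_0$ as
$\xi\downarrow0$. Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} then gives
\begin{equation}\label{kar}
\frac1R\sum_{d\le R}d\,m(d)\to c_0\qquad(R\to\infty).
\end{equation}

Fix $\e\in(0,1/2)$. Since $\ell\to\infty$, $q\ell\to0$ and
$t\la(\ell+1)<1\le t\la(\ell)$, Theorem \ref{th:sep}(ii) yields
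\[
t\la((1-\e)\ell)\to\infty,\qquad t\la((1+\e/2)\ell)\to0 .
\]
Lemma \ref{le:short} gives $\sum_{d\le(1-\e)\ell}(m-m_t)(d)\to0$. Lemma
\ref{le:long}, with $w=\lfloor\e\ell/2\rfloor$, gives
$\sum_{d\ge(1+\e)\ell}m_t(d)\to0$. By \eqref{kar}, the $m$-mass of the remaining
lengths is at most $4\e+o(1)$. Since $0\le m_t\le m$ and $\e$ is arbitrary,
\begin{equation}\label{cut}
\sum_d\bigl|m_t(d)-m(d)1_{\{d\le\ell\}}\bigr|\to0 .
\end{equation}

By \eqref{kar}, the measure $\sum_d(d/\ell)m(d)\delta_{d/\ell}$ converges vaguely on
$[0,\infty)$ to $c_0\,dx$. By \eqref{mb}, it gives mass at most $R$ to $[0,R]$.
Together with \eqref{cut} this shows that, for $\xi>0$,
\begin{align*}
\sum_dm_t(d)(1-e^{-\xi d/\ell})&\to c_0\int_0^1\frac{1-e^{-\xi x}}x\,dx,\\
\sum_d(m-m_t)(d)\,e^{-\xi d/\ell}&\to c_0\int_1^\infty\frac{e^{-\xi x}}x\,dx .
\end{align*}
By \eqref{nut} and \eqref{mut}, the left-hand sides equal
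$-\log\hat\nu_t(\xi/\ell)$ and $-\log(1-\hat\mu_t(\xi/\ell))$.

(i) For $\xi=1$, the first sum minus the second equals
$\sum_dm_t(d)-\hat m(1/\ell)$, that is, $-\log[P(t)/(1-\hat\mu(1/\ell))]$. The
difference of the two integrals is $\gamma$. Now use \eqref{sand} and $q=o(P(t))$.

(ii) By \eqref{sand}, the conditional probability is asymptotic to $P(t)/P(s)$.
Integrating \eqref{c0} shows that $1-\hat\mu$ is regularly varying of index $c_0$ at
the origin. So (ii) follows from (i), applied at $s$ and at $t$.

(iii) When $c_0>0$, both limiting Laplace transforms tend to $1$ as
$\xi\downarrow0$. By Proposition \ref{pr:exact}(i), the stated convergence therefore
holds for the first $k+1$ points of $\Pi_t$. In particular these points lie in
$[0,R\ell)$ with probability close to one when $R$ is large. By \eqref{new}, that
interval contains a new zero with probability at most $qR\ell\to0$.
\end{proof}

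\section{Extensions and limitations}\label{sec:ext}
\subsection{Other initial distributions}
The bounds \eqref{sand} use only that, given a zero at $x$, the initial
configuration on $[x,\infty)$ is a translate of $\Ren(\mu\,|\,0)$. So they hold for
$\Ren(\nu,\mu)$, and for stationary renewal measures on $\bbZ$, where
$\rho_x=1/\bar\mu$. In the stationary case, which includes every non-trivial
Bernoulli measure, the density of vacancies satisfies
\[
\bbP(\s_t(x)=0)\sim\frac{e^{-\gamma}}{\ell(t)}\qquad
\text{whenever $\ell(t)\to\infty$ and $t=o(\Trel)$},
\]
whatever the initial density.

\subsection{The time window is optimal}\label{sec:opt}
If $\ell(t)$ stays bounded there is no diverging length, and Theorem \ref{th:stair}
applies instead of Theorem \ref{th:scaling}. At the other end, let $\bar\mu<\infty$
and $t\ge\eta\Trel$ for some fixed $\eta>0$. Put $D=\lceil\e/q\rceil$. By
\eqref{crude}, $t\la(D)\ge c\eta/(qD)$, which exceeds $3$ if $\e$ and $q$ are small.
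Then $S_D(t)\le1/2$. Lemma \ref{le:short} and \eqref{mb} give
\[
P(t)\le2\exp\Bigl\{-\sum_{d\le D}m(d)\Bigr\}\le Ce^{-\hat m(1/D)}
\le C\bar\mu/D=O(q).
\]
On the other hand $\bbP_Q(\s_t(0)=0)=P(t)+q(1-P(t))$ by \eqref{new}. So a
non-vanishing fraction of the vacancies are new, and the dynamics is no longer a
pure coalescence.

\subsection{What is not covered}
We do not describe the crossover $t\asymp\Trel$, which is related to the conjecture
of \cite{AD} on the scaling limit of the stationary process. Also, Theorem
\ref{th:scaling}(iii) is a statement of weak convergence. The convergence of
moments, proved in \cite{FMRT1} for the iterated limit, is not addressed here.

\begin{thebibliography}{99}
\bibitem{AD} D.~Aldous and P.~Diaconis, \emph{The asymmetric one-dimensional
constrained Ising model: rigorous results}, J. Stat. Phys. \textbf{107} (2002),
945--975.

\bibitem{BGT} N.H.~Bingham, C.M.~Goldie and J.L.~Teugels, \emph{Regular variation},
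Cambridge University Press, 1987.

\bibitem{CMRT} N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli,
\emph{Kinetically constrained spin models}, Probab. Theory Related Fields
\textbf{140} (2008), 459--504.

\bibitem{CFM} P.~Chleboun, A.~Faggionato and F.~Martinelli, \emph{Time scale
separation and dynamic heterogeneity in the low temperature East model}, Comm. Math.
Phys. \textbf{328} (2014), 955--993; arXiv:1212.2399.

\bibitem{CDG} F.~Chung, P.~Diaconis and R.~Graham, \emph{Combinatorics for the East
model}, Adv. in Appl. Math. \textbf{27} (2001), 192--206.

\bibitem{DGY} B.~Derrida, C.~Godr\`eche and I.~Yekutieli, \emph{Scale-invariant
regimes in one-dimensional models of growing and coalescing droplets}, Phys. Rev. A
\textbf{44} (1991), 6241--6251.

\bibitem{FMRT1} A.~Faggionato, F.~Martinelli, C.~Roberto and C.~Toninelli,
\emph{Aging through hierarchical coalescence in the East model}, Comm. Math. Phys.
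\textbf{309} (2012), 459--495; arXiv:1012.4912.

\bibitem{FMRT2} A.~Faggionato, F.~Martinelli, C.~Roberto and C.~Toninelli,
\emph{Universality in one-dimensional hierarchical coalescence processes}, Ann.
Probab. \textbf{40} (2012), 1377--1435.

\bibitem{FMRT3} A.~Faggionato, F.~Martinelli, C.~Roberto and C.~Toninelli,
\emph{The East model: recent results and new progresses}, Markov Process. Related
Fields \textbf{19} (2013); arXiv:1205.1607.

\bibitem{GM} T.~Gallay and A.~Mielke, \emph{Convergence results for a coarsening
model using global linearization}, J. Nonlinear Sci. \textbf{13} (2003), 311--346.

\bibitem{HT} I.~Hartarsky and C.~Toninelli, \emph{Kinetically constrained models},
arXiv:2412.13634.

\bibitem{JE} J.~J\"ackle and S.~Eisinger, \emph{A hierarchically constrained kinetic
Ising model}, Z. Phys. B \textbf{84} (1991), 115--124.

\bibitem{MGZ} V.~Mari\'c, J.P.~Garrahan and L.~Zadnik, \emph{Hierarchy of time
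scales in kinetically constrained models via stochastic-generator expansion},
arXiv:2609.18882.

\bibitem{SE1} P.~Sollich and M.R.~Evans, \emph{Glassy time-scale divergence and
anomalous coarsening in a kinetically constrained spin chain}, Phys. Rev. Lett.
\textbf{83} (1999), 3238--3241.

\bibitem{SE2} P.~Sollich and M.R.~Evans, \emph{Glassy dynamics in the asymmetrically
constrained kinetic Ising chain}, Phys. Rev. E \textbf{68} (2003), 031504.
\end{thebibliography}
\end{document}
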